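# Exact Join Detection for Many Convex Polyhedra via Output-Sensitive Venn Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether the union of $k$ convex polyhedra is convex is coNP-complete when both $k$ and the dimension are part of the input. We show that the cost of this problem is governed by the number $v$ of non-empty regions in the Venn diagram of the polyhedra. For closed polyhedra described by constraints of total size $N$, we compute the whole diagram deterministically in time $N^{O(\log v)}$, in any dimension, although testing a single region for non-emptiness is NP-complete. Exact join detection follows within the same bound. Under the Exponential Time Hypothesis the exponent is optimal for both problems, up to a constant factor, already for bounded difference shapes. For $k$ polyhedra with disjoint interiors, both exact join detection and full merging take time $k^{O(\log k)}N^{O(1)}$. The main tool is a quasi-polynomial test for linear identities among indicator functions of polyhedra. It also gives matching bounds for deciding the equality of Minkowski sums.

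**Keywords:** polyhedron, union, Venn diagram, identity testing, powerset domain, output-sensitive algorithm.

## 1. Introduction

Let $P_1,\dots,P_k\subseteq\mathbb R^n$ be closed convex polyhedra. Their *join* $\biguplus_i P_i$ is the closed convex hull of their union. The *exact join detection* problem asks whether $\biguplus_i P_i=\bigcup_i P_i$, that is, whether the union is convex. A family is *fully merged* if no subfamily with at least two members has an exact join.

Finite unions of polyhedra describe program states in static analysis, regions of piecewise affine controllers, and solutions of parametric programs. Exact joins simplify these descriptions at no loss of precision. Bagnara, Hill and Zaffanella [2] solve the case $k=2$ for a range of numerical abstractions. They close by asking for efficient algorithms when $k>2$, and for a way of reaching a fully merged family without testing exponentially many subfamilies.

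The problem was studied earlier by Bemporad, Fukuda and Torrisi [6], whose *envelope* reduces it to a covering question. Answering that question directly takes one linear program for each choice of a violated constraint in every polyhedron, hence time $N^{O(k)}$ on inputs of size $N$. Bárány and Fukuda [4] give a criterion for polytopes described by vertices. Elbassioni and Tiwary [9] prove that the general problem is coNP-complete. One can also enumerate the cells of the arrangement of all bounding hyperplanes [1, 12], but a single cube already produces $3^n$ cells.

These approaches do not benefit from the polyhedra overlapping in only a few ways. The natural measure of overlap is the size $v$ of the *Venn diagram*
$$\mathcal V=\{\sigma(x)\mid x\in\mathbb R^n\},\qquad \sigma(x)=\{\,i\mid x\in P_i\,\}.$$
The diagram also decides every inclusion between Boolean combinations of the $P_i$.

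The closest earlier work is by Boufkhad, Linguaglossa, Mathieu, Perino and Viennot [7]. They compute Venn diagrams in output-polynomial time whenever the sizes of intersections can be computed efficiently, as they can for boxes. For polyhedra that route is closed: computing volumes is #P-hard even for order polytopes [8].

The first contribution of this paper is an algorithm that computes the Venn diagram of arbitrary closed polyhedra in time $N^{O(\log v)}$ (Theorem 4.2). It uses no volumes. It rests on a procedure that decides, in time $N^{O(\log t)}$, whether a linear combination of the indicator functions of $t$ polyhedra is zero (Theorems 3.2 and 3.5).

The second contribution concerns the two questions of [2]. Exact join detection takes time $N^{O(\log v)}$, where only regions of top dimension need be counted (Theorem 5.2). For polyhedra with disjoint interiors, exact join detection and full merging take time $k^{O(\log k)}N^{O(1)}$ (Theorems 5.3 and 5.5). The polyhedra need not meet face to face, a property that can fail in parametric programming [16].

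The third contribution is a matching lower bound. Under the Exponential Time Hypothesis (ETH), neither the diagram nor the exactness of the join can be computed in time $(Nv)^{o(\log v)}$, even for bounded difference shapes (Theorem 6.2). In particular, the output-polynomial bound of [7] does not extend from boxes to these shapes.

Three ingredients have precedents:

- Branching on a frequent literal is due to Fredman and Khachiyan [11]. Filmus et al. [10] use it for partitions of the Boolean cube.
- Jumps of piecewise constant functions across hyperplanes are a classical tool; see [17].
- Möbius inversion over a given Venn diagram is used by Goaoc et al. [13].

The new step is that, when no constraint is frequent, *every* jump is a substantially shorter expression.

Section 2 fixes notation. Section 3 presents the identity tests, and Section 4 computes Venn diagrams. Section 5 treats exact joins and merging. Section 6 proves the lower bounds, Section 7 treats Minkowski sums, and Section 8 concludes.

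## 2. Preliminaries

### 2.1. Polyhedra and Windows

Unless stated otherwise, a *polyhedron* is given by finitely many *constraints* $f(x)\ge0$, where $f$ is a non-constant rational affine function. A *bounded difference shape* (BD shape) uses only constraints of the forms $x_i-x_j\le b$ and $\pm x_i\le b$. The bit size of the input is $N$, and the dimension $n$ is part of the input. In asymptotic bounds, $\log t$ stands for $\log_2\max(t,2)$.

A *window* is a non-empty set $K$ defined by finitely many rational linear equations and strict inequalities. It is convex, and open in its affine hull $\operatorname{aff}K$. The hyperplane $f=0$ *cuts* $K$ if $f$ takes both signs on $K$. Otherwise $f$ has constant sign on $K$, so the constraint $f\ge0$ holds everywhere or nowhere on $K$.

When working in $K$, we identify cutting hyperplanes that have the same intersection with $\operatorname{aff}K$. We likewise identify constraints that define the same half-space of $\operatorname{aff}K$. Each cutting hyperplane then carries two *opposite* constraints.

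Linear programming solves systems of equations and strict or non-strict inequalities in polynomial time. It also computes affine hulls and decides whether a hyperplane cuts a window.

### 2.2. Cells and Generic Points

Fix a window $K$ and a finite set of hyperplanes. A point of $K$ is *generic* if it lies on none of the hyperplanes that cut $K$. The generic points are dense in $K$. They fall into finitely many *cells*, according to their side of each hyperplane. A generic point can be found in polynomial time by choosing sides one at a time.

We use the following fact twice.

**(G)** *If $y\in K$ is generic, then every non-empty relatively open subset of $K$ contains a generic point $z$ such that no point of the segment $[z,y]$ lies on two distinct cutting hyperplanes.*

Indeed, it suffices that $z$ avoid the sets $\operatorname{aff}(\{y\}\cup(H\cap H'\cap\operatorname{aff}K))$ for distinct cutting hyperplanes $H,H'$. These are proper affine subspaces of $\operatorname{aff}K$.

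### 2.3. Polyhedral Sums

We write $[Q]$ for the indicator function of $Q$. A *polyhedral sum* with $t$ *terms* is an expression
$$F=\sum_{j=1}^t c_j[Q_j],$$
where $c_j\in\mathbb Q$ and each $Q_j$ is a polyhedron, possibly $\mathbb R^n$.

The sum *vanishes generically* on $K$ if it is zero on $K$ outside a finite union of proper affine subspaces of $\operatorname{aff}K$. Since $F$ is constant on each cell determined by its hyperplanes, this is equivalent to $F$ being zero at every generic point.

The polar of a cone $T$ is $T^\circ=\{\xi\mid\langle\xi,x\rangle\le0\text{ for all }x\in T\}$. Polarity preserves linear relations.

**Theorem 2.1** ([5, Chapter IV]). *If $T_1,\dots,T_s$ are closed polyhedral cones and $\sum_j c_j[T_j]=0$ everywhere, then $\sum_j c_j[T_j^\circ]=0$ everywhere.*

## 3. Identity Testing for Convex Polyhedra

### 3.1. Identities at Generic Points

To *simplify* $F$ on a window $K$ means to do the following:

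- delete every term that has a constraint holding nowhere on $K$;
- delete every constraint that holds everywhere on $K$;
- keep one copy of each constraint in each term;
- delete every term that has two opposite constraints.

This does not change $F$ at generic points. All remaining hyperplanes cut $K$.

Let $F$ be simplified, and let $H=\{f=0\}$ be one of its hyperplanes. Let $J^+$ and $J^-$ index the terms containing the constraints $f\ge0$ and $f\le0$, respectively. For such a term, let $Q_j^H$ be obtained from $Q_j$ by dropping that constraint. The *jump* of $F$ across $H$ is
$$\partial_HF=\sum_{j\in J^+}c_j[Q_j^H]-\sum_{j\in J^-}c_j[Q_j^H].$$
Terms with no constraint on $H$ do not appear in the jump, even if they intersect $H$.

**Lemma 3.1.** *Let $F$ be simplified on $K$ and let $x\in K$ be generic. Then $F$ vanishes generically on $K$ if and only if*

1. *$F(x)=0$; and*
2. *for each hyperplane $H$ of $F$, the sum $\partial_HF$ vanishes generically on the window $K\cap H$.*

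*Proof.* Let $p\in K\cap H$ lie on no other hyperplane of $F$. This excludes only finitely many proper affine subspaces of $\operatorname{aff}(K\cap H)$. A small neighbourhood of $p$ in $K$ meets exactly two cells: $C^+$, where $f>0$, and $C^-$, where $f<0$. Each constraint not on $H$ has the same truth value on $C^+$, on $C^-$ and at $p$. Hence
$$F(C^+)-F(C^-)=\partial_HF(p).\tag{3.1}$$

Suppose first that $F$ vanishes generically. Then condition (1) is immediate, and condition (2) follows from (3.1).

Suppose now that both conditions hold, and let $C$ be any cell. By (G), some segment joins $x$ to a point of $C$ and crosses the hyperplanes one at a time. The segment stays in $K$, by convexity. Each crossing point is generic for the corresponding jump. By (3.1) and condition (2), $F$ has the same value before and after each crossing. Therefore $F(C)=F(x)=0$. ∎

The lemma is useful when no constraint is frequent. A frequent constraint instead lets us split the window so that one side loses many terms. The following procedure combines the two cases.

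**Procedure $\mathrm{Zero}(K,F)$.**

1. Simplify $F$ on $K$, and let $t$ be the number of remaining terms. If $t=0$, return *true*.
2. If some constraint $f\ge0$ occurs in at least $t/3$ terms, return
$$\mathrm{Zero}(K\cap\{f>0\},F)\ \wedge\ \mathrm{Zero}(K\cap\{f<0\},F).$$
3. Otherwise, find a generic point $x\in K$ and return
$$\bigl(F(x)=0\bigr)\ \wedge\ \bigwedge_H\mathrm{Zero}(K\cap H,\partial_HF),$$
where $H$ ranges over the remaining hyperplanes.

For $t\ge1$, put
$$L(m,t)=(2m+1)^{1+\log_{3/2}t}.$$

**Theorem 3.2.** *Let $F$ have at most $t$ terms, and suppose that at most $m$ of its hyperplanes cut $K$. Then $\mathrm{Zero}(K,F)$ decides whether $F$ vanishes generically on $K$, in time $L(m,t)N^{O(1)}$ and polynomial space. If it does not, a generic point with $F(x)\ne0$ can be found within the same bounds.*

*Proof.* Step 2 is correct because its two windows cover $K$ except for a cutting hyperplane. Step 3 is correct by Lemma 3.1. Each recursive call has fewer cutting hyperplanes than its parent, so the recursion has depth at most $m$.

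Every window that arises is described by the original system for $K$ and at most $m$ conditions $f>0$, $f<0$ or $f=0$, with $f$ taken from the input. Coefficients change only by sign. So no numbers grow, each call does polynomial work, and the space is polynomial.

It remains to count calls. Let $T(t)$ be the maximum number of calls for an instance with at most $t$ terms after simplification and at most $m$ cutting hyperplanes. Then $T(0)=1$.

Starting at the root, follow the branch $f>0$ for as long as Step 2 applies. Suppose it applies $j$ times. Each application removes a cutting hyperplane, so $j\le m$. The calls leaving this path are of two kinds.

- There are $j$ calls on windows with $f<0$. In each, simplification deletes all terms containing $f\ge0$, so at most $2t/3$ terms remain.
- There are at most $m-j$ calls made by Step 3 at the end of the path. There, each of the two constraints on a hyperplane occurs in fewer than $t/3$ terms, so each jump has fewer than $2t/3$ terms.

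Consequently
$$T(t)\le m+1+m\,T(\lfloor2t/3\rfloor)\le(2m+1)\,T(\lfloor2t/3\rfloor).$$
After $\lfloor\log_{3/2}t\rfloor+1$ iterations the argument is zero. Thus $T(t)\le L(m,t)$.

To find a point, go through the input hyperplanes in turn. Whenever one cuts the current window, use the procedure to select a side on which $F$ does not vanish generically. The final window is a cell on which $F\ne0$, and we return any of its points. ∎

**Example 3.3.** Let $K=(0,3)^2$, and consider the pinwheel
$$P_1=[0,2]\times[0,1],\quad P_2=[2,3]\times[0,2],\quad P_3=[1,3]\times[2,3],$$
$$P_4=[0,1]\times[1,3],\quad P_5=[1,2]^2.$$
For $F=1-\sum_i[P_i]$, the jump across $x_1=1$ simplifies to
$$[x_2\ge1]-[1\le x_2\le2]-[x_2\ge2].$$
It vanishes generically. The rectangle $P_1$ crosses this line but contributes nothing to the jump.

### 3.2. Identities at All Points

A sum that vanishes generically may still be non-zero on a lower-dimensional intersection of its hyperplanes. There can be exponentially many such intersections. The next lemma shows that quadratically many suffice.

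**Lemma 3.4.** *The sum $F=\sum_{j=1}^tc_j[Q_j]$ is identically zero if and only if it vanishes generically on $\operatorname{aff}(Q_i\cap Q_j)$ whenever $i\le j$ and $Q_i\cap Q_j\neq\varnothing$.*

*Proof.* Necessity is clear. For sufficiency, suppose that $F$ is not identically zero.

Partition $\mathbb R^n$ into *faces*, according to the signs ($-$, $0$ or $+$) of all the constraint functions. The sum is constant on each face. Each face is relatively open in the intersection of the hyperplanes that contain it. Choose a face $\varphi$ of maximum dimension on which $F$ takes a value $c\neq0$. Translate so that $0\in\varphi$, and let $X=\operatorname{aff}\varphi$.

A point near $0$ and outside $X$ lies in a face of larger dimension, since every hyperplane through that point contains $X$. Hence $F=c[X]$ near $0$.

Let $J=\{j\mid0\in Q_j\}$. The other terms vanish near $0$, because polyhedra are closed. For $j\in J$, let $T_j$ be the cone defined by the constraints of $Q_j$ that are tight at $0$. This cone contains $X$ and agrees with $Q_j$ near $0$. By homogeneity, $\sum_{j\in J}c_j[T_j]=c[X]$ everywhere. Theorem 2.1 gives
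$$\sum_{j\in J}c_j[T_j^\circ]=c[X^\perp],$$
and all these polars lie in $X^\perp$.

Take interiors and boundaries relative to $X^\perp$. Choose $\xi\in X^\perp$ such that neither $\xi$ nor $-\xi$ is on the boundary of any $T_j^\circ$. Since $c\ne0$, there are $i,j\in J$ such that $\xi$ is interior to $T_i^\circ$ and $-\xi$ is interior to $T_j^\circ$. The cone $T_i^\circ+T_j^\circ$ then contains a neighbourhood of $0$ in $X^\perp$, so it equals $X^\perp$. Taking polars, $T_i\cap T_j=X$.

Thus $Q_i\cap Q_j$ agrees with $X$ near $0$, and $\operatorname{aff}(Q_i\cap Q_j)=X$. But $F=c$ on the relatively open subset $\varphi$ of $X$, so $F$ does not vanish generically on $X$. ∎

**Theorem 3.5.** *Given a polyhedral sum with $t$ terms and $m$ hyperplanes, one can find a point where it is non-zero, or establish that there is none, in time $L(m,t)N^{O(1)}$.*

*Proof.* Apply Theorem 3.2 to each of the at most $t^2$ affine spaces in Lemma 3.4. ∎

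## 4. Venn Diagrams of Convex Polyhedra

Let $P_1,\dots,P_k$ use $m$ hyperplanes in total. We call $\sigma(x)$ the *pattern* of $x$. The set of points with a given pattern is its *region*. Besides the diagram $\mathcal V$, we consider the *generic diagram* in a window $K$:
$$\mathcal V^\circ(K)=\{\sigma(x)\mid x\in K\text{ generic}\}.$$

Deciding whether a given pattern occurs is NP-complete, since the complement of a box can encode a clause. We therefore do not test patterns one at a time. We test whether a whole list is complete.

Let $\mathcal W$ be a list of $w$ distinct patterns. Put $P_\sigma=\bigcap_{i\in\sigma}P_i$, with $P_\varnothing=\mathbb R^n$. For $\sigma\in\mathcal W$, in order of decreasing cardinality, define
$$E_\sigma=[P_\sigma]-\sum_{\tau\in\mathcal W,\ \tau\supsetneq\sigma}E_\tau .$$
Thus $E_\sigma$ is an integer combination of the $[P_\tau]$ with $\tau\in\mathcal W$ and $\tau\supseteq\sigma$. By induction, the absolute values of the coefficients of the $j$-th function defined sum to at most $2^{j-1}$. So all coefficients have $O(w)$ bits.

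**Lemma 4.1.** *For each $x\in\mathbb R^n$, we have $\sigma(x)\in\mathcal W$ if and only if*

1. *$\sum_{\sigma\in\mathcal W}E_\sigma(x)=1$; and*
2. *$[P_i](x)\,E_\sigma(x)=0$ for all $\sigma\in\mathcal W$ and $i\notin\sigma$.*

*Proof.* Suppose first that $\rho=\sigma(x)$ belongs to $\mathcal W$. Then $[P_\sigma](x)=1$ exactly when $\sigma\subseteq\rho$. Induction in the order of definition gives $E_\rho(x)=1$ and $E_\sigma(x)=0$ for $\sigma\ne\rho$. Both conditions follow.

Suppose now that both conditions hold. By (1), $E_\sigma(x)\ne0$ for some $\sigma\in\mathcal W$. Every term of $E_\sigma$ is supported in $P_\sigma$, so $x\in P_i$ for all $i\in\sigma$. By (2), $x\notin P_i$ for all $i\notin\sigma$. Hence $\sigma(x)=\sigma$. ∎

**Theorem 4.2.** *Given $w$ patterns of $\mathcal V$, one can find a point with a new pattern, or establish that the list is complete, in time*
$$L(m,w+1)\,(N+w)^{O(1)}.$$
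*Consequently, $\mathcal V$ can be computed deterministically, with one point in each region, in time $N^{O(\log v)}$ and space $(N+v)^{O(1)}$, where $v=|\mathcal V|$. The same holds for $\mathcal V^\circ(K)$, with $v=|\mathcal V^\circ(K)|$.*

*Proof.* Since $[P_i][P_\tau]=[P_i\cap P_\tau]$, the conditions of Lemma 4.1 assert that at most $kw+1$ polyhedral sums vanish at $x$. After collecting terms, each sum has at most $w+1$ terms. Each uses only input hyperplanes and has size polynomial in $N+w$.

Apply Theorem 3.5 to these sums. By Lemma 4.1, a point where one of them is non-zero has a new pattern. If there is no such point, the list is complete.

Starting with the empty list, we finish after $v+1$ rounds. The factors polynomial in $v$ are absorbed in $N^{O(\log v)}$.

For $\mathcal V^\circ(K)$, use Theorem 3.2 instead, going through all $m$ hyperplanes when extracting a point. ∎

**Example 4.3.** Let $P_1=[0,2]$, $P_2=[1,3]$ and $\mathcal W=\{\varnothing,\{1\},\{2\}\}$. Then $E_{\{i\}}=[P_i]$ and $E_\varnothing=1-[P_1]-[P_2]$. Condition (1) holds everywhere. Condition (2) fails exactly on $[1,2]$, which reveals the missing pattern $\{1,2\}$.

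## 5. Exact Join Detection for $k$ Convex Polyhedra

### 5.1. Exact Join Detection for Arbitrary Polyhedra

Assume that the $P_i$ are non-empty, and let $U=\bigcup_iP_i$. Let $P_1$ have the largest dimension $d$, and put $A=\operatorname{aff}P_1$. If some $P_i$ is not contained in $A$, the join has dimension greater than $d$ and is inexact. So assume that $U\subseteq A$.

An *envelope constraint* is an input constraint $f\ge0$ such that $f$ is non-constant on $A$ and every $P_i$ satisfies it. These are found by linear programming. Let $K$ be the set of points of $A$ that satisfy all envelope constraints strictly. It contains the relative interior of $P_1$, so it is a window. Its closure $\overline K$ contains $U$.

The next lemma is a form of the envelope criterion of [6]. We include a proof for completeness.

**Lemma 5.1.** *The join is exact if and only if every generic point of $K$ belongs to $U$. In that case $U=\overline K$.*

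*Proof.* If $U$ contains all generic points of $K$, then $U=\overline K$, because $U$ is closed. So $U$ is convex.

Conversely, suppose that $U$ is convex and that a generic point $y\in K$ is outside $U$. Using (G), choose a generic point $z$ in the relative interior of $P_1$ such that $[z,y]$ crosses the hyperplanes one at a time. Let $p$ be the last point of this segment in $U$. Patterns are locally constant at generic points, so $p$ lies on exactly one cutting hyperplane $H$.

Near $p$ there are two cells. The cell just before $p$ lies in some $P_i$. The cell $C$ just after $p$ is disjoint from $U$. Therefore $P_i$ has a constraint $f\ge0$ on $H$, with $f<0$ on $C$ and $f(y)<0$.

If some $q\in U$ had $f(q)<0$, the segment $[p,q]$ would enter $C$, contradicting convexity. So $f\ge0$ is an envelope constraint. This contradicts $y\in K$. ∎

**Theorem 5.2.** *Let $v_d$ be the number of non-empty patterns whose regions have dimension $d$. Exact join detection for $P_1,\dots,P_k$ can be performed in time $N^{O(\log v_d)}$.*

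*Proof.* By Lemma 5.1, the join is exact if and only if $\varnothing\notin\mathcal V^\circ(K)$. Every cell of $K$ has dimension $d$, so $|\mathcal V^\circ(K)|\le v_d+1$. Apply Theorem 4.2. ∎

Since $v_d<2^k$, this bound is never worse than $N^{O(k)}$. If almost every point of $A$ lies in at most $\rho$ polyhedra, then $v_d\le(k+1)^\rho$. The running time is then quasi-polynomial for every polylogarithmic $\rho$.

### 5.2. Exact Join Detection for Non-Overlapping Polyhedra

A family is *non-overlapping* if its members are $n$-dimensional and have pairwise disjoint interiors. For such families, the superpolynomial factor depends on $k$ alone.

**Theorem 5.3.** *Exact join detection for $k$ non-overlapping polyhedra can be performed in time $k^{O(\log k)}N^{O(1)}$ and polynomial space.*

*Proof.* Remove redundant constraints, so that each constraint defines a facet. Construct $K$, and let $m'$ be the number of input hyperplanes that cut it.

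We claim that $m'\le\binom k2$ if the join is exact. Let $H$ cut $K$ and define a facet of $P_i$. Choose $p$ in the relative interior of this facet and on no other input hyperplane. Then $p\in K$, since $H$ is not the hyperplane of an envelope constraint.

One of the two cells next to $p$ lies in $P_i$. By Lemma 5.1, the other lies in some $P_j$ with $j\neq i$. As the family is non-overlapping, $P_j$ does not contain the first cell. Thus $P_i$ and $P_j$ have opposite constraints on $H$, and both contain a neighbourhood of $p$ in $H$. It follows that $H=\operatorname{aff}(P_i\cap P_j)$, which proves the claim.

If $m'>\binom k2$, report that the join is inexact. Otherwise, note that each generic point lies in at most one member. By Lemma 5.1, the join is exact if and only if $1-\sum_i[P_i]$ vanishes generically on $K$. Theorem 3.2 decides this in time $L\bigl(\binom k2,k+1\bigr)N^{O(1)}$. ∎

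### 5.3. Full Merging for Non-Overlapping Polyhedra

For $a\ne b$, define an index set $R(a,b)$ as follows. Start with $R=\{a,b\}$. While some $P_j$ with $j\notin R$ has an interior point in $\biguplus_{i\in R}P_i$, add $j$ to $R$.

This takes polynomial time. By Balas's description [3], the join of non-empty polyhedra $\{x\mid A_ix\le b_i\}$ is
$$\Bigl\{\sum_ix_i\ \Bigm|\ A_ix_i\le\lambda_ib_i,\ \lambda_i\ge0,\ \sum_i\lambda_i=1\Bigr\},$$
so each test is a linear feasibility problem.

**Lemma 5.4.** *In a non-overlapping family, some subfamily containing $P_a$ and $P_b$ has an exact join if and only if the subfamily indexed by $R(a,b)$ has one.*

*Proof.* Only necessity needs proof. Suppose that $R'\supseteq\{a,b\}$ and that $U'=\bigcup_{i\in R'}P_i$ is convex.

If the interior of $P_j$ meets $U'$, then it meets the interior of some $P_i$ with $i\in R'$, and so $j\in R'$. By induction on the construction, $R(a,b)\subseteq R'$. Hence the join $J$ of the members indexed by $R(a,b)$ is contained in $U'$.

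A point of $J$ lying on no input hyperplane therefore belongs to the interior of some $P_j$. By construction, $j\in R(a,b)$. Such points are dense in $J$, so $J=\bigcup_{j\in R(a,b)}P_j$. ∎

**Theorem 5.5.** *Whether a non-overlapping family of $k$ polyhedra is fully merged can be decided with $\binom k2$ exact join tests and polynomial additional work. A fully merged family with the same union can be computed in time $k^{O(\log k)}N^{O(1)}$.*

*Proof.* By Lemma 5.4, it suffices to test the sets $R(a,b)$. If one has an exact join, replace its members by their union. By Lemma 5.1, this union is described by input constraints. The new family is non-overlapping and has fewer members. Thus at most $k-1$ replacements occur, and Theorem 5.3 gives the bound. ∎

**Example 5.6.** No two rectangles of Example 3.3 have an exact join, so pairwise merging makes no progress. The construction of $R(1,2)$ adds $P_5$ and $P_4$, and then $P_3$. One test now merges the whole family into $[0,3]^2$.

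## 6. Lower Bounds

### 6.1. Lower Bounds for Bounded Difference Shapes

By the sparsification lemma [14], ETH implies that satisfiability of 3-CNF formulas with $c$ clauses cannot be decided in time $2^{o(c)}$.

Given such a formula, let $r=\lceil\sqrt c\,\rceil$. Partition the clauses into $r$ non-empty groups of at most $r$ clauses each. An *option* for a group chooses one literal from each of its clauses, with no complementary pair. Let $O_i$ be the set of options for group $i$, so that $|O_i|\le3^r$. We may assume that every $O_i$ is non-empty, since otherwise the formula is unsatisfiable.

Two options *conflict* if they contain complementary literals. The formula is satisfiable exactly when one can choose an option from each group without conflicts.

Introduce two real variables $a_\alpha,b_\alpha$ for each option $\alpha$, and define
$$g_0=\max\bigl(\{0\}\cup\{b_\alpha-a_\beta\mid\alpha,\beta\text{ conflict}\}\bigr),\qquad g_i=\max_{\alpha\in O_i}(b_\alpha-a_\alpha)\quad(1\le i\le r).$$
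Conflicting pairs are taken in both orders. These functions can be written down in time $2^{O(r)}$.

**Lemma 6.1.** *The following are equivalent:*

1. *the formula is satisfiable;*
2. *at some $0/1$ point, $g_0=0$ and $g_1=\dots=g_r=1$;*
3. *at some real point, $g_i>g_0$ for all $1\le i\le r$.*

*Proof.* Assume (1), and choose options without conflicts. Set $(a_\alpha,b_\alpha)=(0,1)$ for the chosen options and $(1,0)$ for the others. Then $b_\alpha-a_\beta>0$ only if both $\alpha$ and $\beta$ are chosen, so (2) holds. Clearly (2) implies (3).

Assume (3), and choose in each $O_i$ an option attaining $g_i$. If two chosen options $\alpha,\beta$ conflicted, we would have
$$2g_0<(b_\alpha-a_\alpha)+(b_\beta-a_\beta)=(b_\alpha-a_\beta)+(b_\beta-a_\alpha)\le2g_0 .$$
So there is no conflict, and (1) holds. ∎

**Theorem 6.2.** *Assume ETH. Even for bounded, full-dimensional BD shapes:*

1. *exact join detection has no algorithm running in time $(Nv)^{o(\log v)}$;*
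2. *the Venn diagram cannot be computed in time $(Nv)^{o(\log v)}$;*
3. *vanishing of a polyhedral sum, whether generic or everywhere, cannot be decided in time $N^{o(\log N)}$.*

*Here $v$ is the size of the Venn diagram of the input.*

*Proof.* Let $B$ be the set of points of the unit cube where $g_0=0$, and let $B_i=B\cap\{g_i\le0\}$. These are BD shapes. All their intersections are full-dimensional, because each contains every point with $0<b_\alpha<\frac12<a_\alpha<1$ for all $\alpha$. By Lemma 6.1, the formula is satisfiable if and only if the set
$$D=B\setminus\bigcup_{i=1}^rB_i$$
is non-empty.

For (1), add one coordinate and take the $r+2$ shapes
$$B\times[0,1],\qquad B_i\times[1,2]\quad(1\le i\le r),\qquad B\times[2,3].$$
Their join is $B\times[0,3]$, both among polyhedra and among BD shapes. It is exact if and only if $D=\varnothing$.

For (2), the diagram of $B,B_1,\dots,B_r$ shows whether $D=\varnothing$.

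For (3), inclusion–exclusion gives
$$[D]=\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\Bigl[B\cap\bigcap_{i\in I}B_i\Bigr].$$
The set $D$ is relatively open in $B$, so it is either empty or has interior points. Hence both kinds of vanishing are equivalent to $D=\varnothing$.

In all three cases $N=2^{O(r)}$. In the first two, $v\le2^{r+2}$. An algorithm with any of the stated running times would thus decide satisfiability in time $2^{o(r^2)}=2^{o(c)}$. ∎

### 6.2. Lower Bounds for Generator Descriptions

Theorem 5.3 needs the constraints of the polyhedra. We show this by an argument in the spirit of [9]. It uses a theorem of Khachiyan et al. [15]: given $P=\{x\mid Ax\le b\}$ and a set $X$ of its vertices, deciding whether $P$ has a vertex outside $X$ is NP-complete.

**Theorem 6.3.** *Exact join detection is coNP-hard for non-overlapping polyhedral cones described by generators only.*

*Proof.* We may assume $X\neq\varnothing$. For a vertex $x$ of $P$, let $C_x$ be the cone generated by the rows of $A$ that are tight at $x$. These normal cones form a non-overlapping family. By linear programming duality, their union is the cone $C$ generated by all the rows.

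Check by linear programming whether every row belongs to $\biguplus_{x\in X}C_x$. If not, $X$ is incomplete. Otherwise this join equals $C$, and it is exact if and only if $X$ contains every vertex. ∎

## 7. Identity Testing for Minkowski Sums

The identity test also applies to functions
$$G(x)=\sum_jc_j\max_l\ell_{jl}(x),$$
where the $\ell_{jl}$ are rational affine functions and $c_j\in\mathbb Q$. These are the functions computed by maxout networks with one hidden layer. Support functions add under Minkowski addition. So deciding whether two Minkowski sums of vertex-described polytopes are equal is a special case of deciding whether $G\equiv0$.

**Theorem 7.1.** *Whether $G\equiv0$ can be decided in time $N^{O(\log N)}$. Under ETH it cannot be decided in time $N^{o(\log N)}$, even for the equality of Minkowski sums.*

*Proof.* Remove repeated functions within each maximum. Let $Q_{jl}$ be the polyhedron on which $\ell_{jl}$ attains the $j$-th maximum. At generic points,
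$$\nabla G=\sum_{j,l}c_j\,(\nabla\ell_{jl})\,[Q_{jl}].$$
As $G$ is continuous and piecewise affine, $G\equiv0$ if and only if $G(0)=0$ and each of the $n$ coordinates of this sum vanishes generically. Theorem 3.2 gives the upper bound.

For the lower bound, take $g_0,\dots,g_r$ from Section 6.1. For $I\subseteq\{1,\dots,r\}$, let $h_I=\max_{i\in I\cup\{0\}}g_i$. This is the support function of a polytope $S_I$ given by $2^{O(r)}$ points. The maximum–minimum identity yields
$$\sum_I(-1)^{|I|}h_I=g_0-\min_{1\le i\le r}\max(g_0,g_i).$$
By Lemma 6.1, this function is identically zero exactly when the formula is unsatisfiable. So unsatisfiability is equivalent to
$$\sum_{|I|\text{ even}}S_I=\sum_{|I|\text{ odd}}S_I .$$
This instance has size $2^{O(r)}$, and we conclude as in Theorem 6.2. ∎

## 8. Conclusion and Future Work

For closed polyhedra described by constraints, the Venn diagram and the exactness of the join can be computed with exponent $O(\log v)$, whatever the dimension. Under ETH this exponent is optimal up to a constant factor, from BD shapes through octagonal shapes to general polyhedra. For non-overlapping families, the exponential search over subfamilies discussed in [2] reduces to quadratically many quasi-polynomial tests.

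Several questions remain. The instances of Theorem 6.2 overlap heavily, so a polynomial algorithm for non-overlapping families is not excluded. Lemma 3.4 relies on closedness: with strict inequalities our methods give the generic diagram but not the full one. Integer shapes are not covered. Theorem 5.5 produces a fully merged family, which need not have minimum cardinality. Finally, the algorithms have not been implemented, and their practical performance remains to be assessed.
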